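\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\esc}{\operatorname{esc}}
\newcommand{\dep}{\operatorname{dep}}
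\newcommand{\mf}{\mathfrak}
\newcommand{\G}{\Gamma}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Pointwise Drift and Expanding Curves]{A Pointwise Drift Inequality for Bounded and Divergent Trajectories on Expanding Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a lattice in a product $G$ of simple Lie groups of real rank one, and consider a curve in $G/\G$ which a diagonalizable flow expands at a single rate.
Khalil proved that the points of the curve whose orbits diverge on average have Hausdorff dimension at most $1/2$, that those with bounded orbits are winning for Schmidt's game, and that almost every orbit loses no mass and grows sublinearly.
We give a short proof of this theorem. All four conclusions come from one pointwise inequality for the height of an orbit, which follows from the disjointness of cusps and Gromov's four point condition.
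The proof applies to $C^1$ curves and does not require the flow to be split over $\Q$.
The same inequality yields Khalil's companion theorems on curves with constant coordinates and on $\SL(2,\R)$ actions.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Summary of the results}

This article gives a new proof of the main theorem of Khalil~\cite{Kha20} on bounded and divergent orbits which start on an expanding curve (Theorem~\ref{thm:A}).
The proof rests on one observation. A geodesic which follows a horoball for time $T$ and gains height $2r-T$ must spend about the first $r$ units of time heading straight for the center of the horoball. During that time it has no freedom, so $r$ digits of its parameter are determined.
Counting the determined digits bounds the dimension of divergent orbits. Avoiding them wins Schmidt's game.

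The other two main theorems of~\cite{Kha20} are obtained in the same way.
Theorem~\ref{thm:B}, on curves with constant coordinates, needs no further argument.
Theorem~\ref{thm:C}, on $\SL(2,\R)$ actions, needs two lemmas about lattices in $\R^d$.

\subsection{Historical context}

Dani~\cite{Dan86} used Schmidt's game~\cite{Sch66} and the disjointness of horoballs to study bounded orbits in rank one; see also McMullen~\cite{McM10}.
The winning property on $C^1$ curves is due to Aravinda~\cite{Ara94} in rank one, and to Einsiedler, Ghosh and Lytle~\cite{EGL16} for $\SL(2)$ over a number field.
From these works we take the idea that only one cusp matters at a time. The weighted majority condition in Theorem~\ref{thm:B} already appears in~\cite{EGL16}.
For the whole horospherical subgroup in place of a curve, Wu~\cite{Wu26} recently proved the winning property for arbitrary Lie groups.

For divergent orbits, the exponent $1/2$ occurs in the work of Masur~\cite{Mas92} and Cheung~\cite{Che07}.
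The principle that half of a cusp excursion carries no entropy is used by Einsiedler, Lindenstrauss, Michel and Venkatesh~\cite{ELMV12}, and by Einsiedler, Kadyrov and Pohl~\cite{EKP15}. See~\cite{KP17,RV23} for dimension results in negative curvature and~\cite{AGMS} for products.
Kadyrov, Kleinbock, Lindenstrauss and Margulis~\cite{KKLM17} obtained sharp bounds in higher rank from the integral inequalities of Eskin, Margulis and Mozes~\cite{EMM98}. Covering a set of orbits one itinerary at a time, as we do in Section~\ref{sec:drift}, is common to~\cite{ELMV12,EKP15,KKLM17}.

Khalil~\cite{Kha20} carried the method of integral inequalities over to curves, and his is the only earlier proof of Theorem~\ref{thm:A} known to us.
It replaces the curve by its tangent lines, places each tangent in an $\mf{sl}_2$-triple, and estimates negative moments of highest weight vectors by means of $(C,\alpha)$-good functions.
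Real rank one and higher rank are treated by separate constructions. The winning property needs an additional hypothesis on the height function, and sublinear growth needs an additional non-divergence estimate.
We keep his plan of isolating an abstract hypothesis and then verifying it, but none of these steps is needed for our hypothesis.

\section{Main Results}

\subsection{Preliminary Notions}

Let $\G$ be a lattice in a Lie group $G$ with Lie algebra $\mf g$. We give $X=G/\G$ the distance $d$ induced by a right invariant Riemannian metric on $G$.
Let $g_t$ be a one-parameter subgroup which is $\Ad$-diagonalizable over $\R$.
The orbit $(g_tx)_{t\geq0}$ is \textbf{bounded} if it is relatively compact. It is \textbf{divergent on average} if, for each compact $Q\subset X$, the proportion of $t\in[0,\tau]$ with $g_tx\in Q$ tends to $0$ as $\tau\to\infty$.
It has \textbf{linear growth} if $\limsup_{t\to\infty}d(g_tx,x)/t>0$.

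Let $B$ be an interval. A $C^1$ map $\vp:B\to\mf g$ is \textbf{$g_t$-admissible} if $[\vp,\dot\vp]\equiv0$ and there is $\alpha>0$ such that $\Ad(g_t)\vp(s)=e^{\alpha t}\vp(s)$ for all $s$ and $t$.
We write $u=\exp$. Our conclusions are insensitive to a linear change of time, so in the proofs we take $\alpha=1$.

\textbf{Schmidt's game} on a compact interval $V$ has parameters $a,b>0$. Bob chooses a compact interval $B_1\subseteq V$. Then Alice and Bob alternately choose compact intervals $A_n\subseteq B_n$ and $B_{n+1}\subseteq A_n$ with $|A_n|=e^{-a}|B_n|$ and $|B_{n+1}|=e^{-b}|A_n|$.
A set is \textbf{$a$-winning} if, for every $b$, Alice can force the point $\bigcap B_n$ to lie in it.
When $\alpha=1$, this is the game induced by $g_t$ in~\cite{Kha20}.
An $a$-winning set is \textbf{thick}: it has Hausdorff dimension $1$ in every non-empty open subinterval~\cite{Sch66}.

\subsection{Homogeneous Spaces of Products of Rank One Lie Groups}

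\begin{theoremAlph}\label{thm:A}
Let $\G$ be a lattice in $G=G_1\times\cdots\times G_k$, where the $G_i$ are simple Lie groups of real rank one with finite center.
Let $g_t=(g_t^{(i)})$ be $\Ad$-diagonalizable over $\R$ with every $g_t^{(i)}$ non-trivial, and let $\vp=(\vp_i):B\to\mf g$ be a $g_t$-admissible $C^1$ map.
Let $Z$ be the set of $s\in B$ at which some $\dot\vp_i$ vanishes. Fix $x_0\in G/\G$ and put $x_s=u(\vp(s))x_0$.
\begin{enumerate}[(i)]
\item The set of $s\in B\setminus Z$ such that $(g_tx_s)$ is divergent on average has Hausdorff dimension at most $1/2$.
\item For each compact interval $V\subseteq B\setminus Z$ there is $a_*>0$, independent of $x_0$, such that the set of $s\in V$ with $(g_tx_s)$ bounded is $a$-winning for all $a\geq a_*$. Hence bounded orbits are thick in $B\setminus Z$.
\item For almost every $s\in B\setminus Z$, all weak-$*$ limits of $\frac1\tau\int_0^\tau\delta_{g_tx_s}\,dt$ as $\tau\to\infty$ are probability measures.
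\item For almost every $s\in B\setminus Z$, the orbit $(g_tx_s)$ does not have linear growth.
\end{enumerate}
\end{theoremAlph}

\begin{remark}
This is~\cite[Theorem A]{Kha20} with two hypotheses removed. There, $\vp$ is of class $C^2$, and $g_t$ is diagonalizable over $\Q$ on each irreducible factor of higher rank.
\end{remark}

\subsection{Curves with Constant Coordinates}

\begin{theoremAlph}\label{thm:B}
Let $G=G^1\times\cdots\times G^l$ and $\G=\G^1\times\cdots\times\G^l$, where $G^j$ is a product of copies of $\SL(2,\R)$ and $\SL(2,\C)$, and $\G^j$ is an irreducible lattice in $G^j$.
Let $g_t$ be conjugate to $\mathrm{diag}(e^t,e^{-t})$ in every simple factor, and let $\vp=(\vp_i)$ be a $C^1$ map from $B$ to the Lie algebra of its expanding horospherical subgroup.
Let $Z$ be the set of points at which the derivative of some non-constant coordinate $\vp_i$ vanishes.

Give real coordinates weight $1$ and complex coordinates weight $2$. Let $p$ be the minimum over $j$ of the fraction of the weight of $G^j$ carried by non-constant coordinates.
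If $p>1/2$, then (i)--(iv) of Theorem~\ref{thm:A} hold, with the bound $1/(2p)$ in (i).
\end{theoremAlph}

The number $1/(2p)$ equals the bound $\frac12+\frac12\max_j\mathrm{char}(\dot\vp_j)$ of~\cite[Theorem B]{Kha20}. That theorem has no content when $p\leq1/2$.

\subsection{SL(2,R) Actions on Homogeneous Spaces}

\begin{theoremAlph}\label{thm:C}
Let $\G$ be an arithmetic lattice in a real semisimple algebraic group $G$ defined over $\Q$, and let $\rho:\SL(2,\R)\to G$ be a non-trivial representation.
Then (i)--(iv) of Theorem~\ref{thm:A} hold, with $Z=\emptyset$, for
\[
g_t=\rho\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad u(\vp(s))=\rho\begin{pmatrix}1&s\\0&1\end{pmatrix}.
\]
\end{theoremAlph}

\subsection{Paper Organization and Overview of Proofs}

The model case is the family of geodesics $t\mapsto s+ie^{-t}$ in the upper half plane.
Up to a constant, the height inside a horoball based at $\xi\in\R$ is $-\log(e^t|s-\xi|^2+e^{-t})$.
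It rises with slope about $1$ while $|s-\xi|<e^{-t}$, and then falls with slope about $-1$.
So a gain of $2r-T$ between the times $t$ and $t+T$, with $r\geq1$, forces $|s-\xi|\ll e^{-t-r}$.

Section~\ref{sec:drift} turns this into a hypothesis and deduces (i), (iii) and (iv). Section~\ref{sec:game} deduces (ii).
Section~\ref{sec:rank1} verifies the hypothesis for Theorems~\ref{thm:A} and~\ref{thm:B}. Apart from standard facts about symmetric spaces and lattices, its only input is the classical description of the cusps of $G/\G$, on which~\cite{Kha20} also relies.
Section~\ref{sec:sl2} is needed only for Theorem~\ref{thm:C}.
No result of~\cite{Kha20} is used in the proofs.

\section{The Drift Hypothesis and Divergent Trajectories}\label{sec:drift}

\subsection{The Drift Hypothesis}

Let $g_t$ be a continuous flow on a locally compact metric space $X$, and let $(x_s)_{s\in V}$ be a family of points indexed by a compact interval $V$. We write $y^+=\max(y,0)$.

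\begin{definition}\label{def:drift}
Let $0<\theta\leq1/2$. The family $(x_s)$ satisfies the \textbf{$\theta$-drift hypothesis} if there is an integer $C\geq1$ such that, for every $T>0$, some function $h:V\times[0,\infty)\to[0,\infty)$ has the following properties.
\begin{enumerate}[(D1)]
\item For every $R$, the set $\{g_tx_s:h(s,t)\leq R\}$ is relatively compact.
\item $h(s,t+T)\leq h(s,t)+(1-\theta)T$ for all $s$ and $t$.
\item Let $t\geq0$ and $0\leq r\leq T$, and let $I\subseteq V$ be an interval with $|I|\leq e^{-t}$. Then
\begin{equation}\label{eq:drift}
h(s,t+T)\leq\big(h(s,t)+r-\theta T\big)^+
\end{equation}
for all $s\in I$ outside a union of $C$ intervals of length $e^{-t-r}$.
\end{enumerate}
\end{definition}

The function $h$ may depend on $T$, but the constant $C$ may not.

\begin{remark}\label{rem:stable}
The hypothesis always holds if $X$ is compact: take $h=0$.
If $\pi:X\to X'$ is continuous, proper and equivariant, it holds for $(x_s)$ if and only if it holds for $(\pi x_s)$, with the same $h$.
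If it holds for $(x_s)$ in $X$ and for $(x'_s)$ in $X'$, then it holds for $(x_s,x_s')$ in $X\times X'$: take $\max(h,h')$ and $C+C'$.
\end{remark}

\subsection{Counting Digits}

The mass lost by an orbit is measured by
\[
\esc(s)=\inf_{Q\text{ compact}}\ \limsup_{\tau\to\infty}\ \frac1\tau\,\big|\{t\in[0,\tau]:g_tx_s\notin Q\}\big|.
\]

\begin{theorem}\label{thm:dim}
Under the $\theta$-drift hypothesis, $\dim_H\{s\in V:\esc(s)\geq\delta\}\leq1-\theta\delta$ for $0<\delta\leq1$.
\end{theorem}

\begin{proof}
Fix an integer $T\geq1$ and the corresponding $h$. For $s\in V$ and $m\geq0$, put $h_m=h(s,mT)$, and let $r_m=r_m(s)$ be the least integer $r\geq0$ for which~\eqref{eq:drift} holds at $t=mT$. By (D2), $r_m\leq T$.

\emph{Escape of mass makes the $r_m$ large.}
We always have $h_{m+1}\leq h_m+r_m$. If $h_m>T$, we have $h_{m+1}\leq h_m+r_m-\theta T$. Summing over $m<n$ and using $h_n\geq0$ gives
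\begin{equation}\label{eq:telescope}
\theta T\cdot\#\{m<n:h_m>T\}\leq h_0+\sum_{m<n}r_m.
\end{equation}
By (D1), there is a compact set which contains $g_tx_s$ whenever $h_m\leq T$ and $mT\leq t\leq(m+1)T$.
So the set $\{m:h_m>T\}$ has upper density at least $\esc(s)$.
Fix $\sigma<\theta\delta$. By~\eqref{eq:telescope}, every $s$ with $\esc(s)\geq\delta$ lies in infinitely many of the sets
\[
S_n=\Big\{s\in V:\sum_{m<n}r_m(s)\geq\sigma nT\Big\}.
\]

\emph{Large $r_m$ are rare.}
Let $I\subseteq V$ be an interval with $|I|\leq e^{-mT}$, and let $0\leq j\leq T$ be an integer. The set $\{s\in I:r_m(s)=j\}$ is covered by $C$ intervals of length $e^{-mT-j+1}$. This is trivial for $j=0$, and for $j\geq1$ it is (D3) with $r=j-1$.
The same set is therefore covered by $4Ce^{T-j}$ intervals of length $e^{-(m+1)T}$.
By induction, the set of $s$ with prescribed values of $r_0,\dots,r_{n-1}$ is covered by
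\[
\lceil|V|\rceil\,(4C)^ne^{nT-(r_0+\cdots+r_{n-1})}
\]
intervals of length $e^{-nT}$.
There are $(T+1)^n$ possible sequences of values. Hence $S_n$ is covered by $\lceil|V|\rceil\,(4C(T+1))^ne^{(1-\sigma)nT}$ such intervals.

If $\kappa>1-\sigma+T^{-1}\log(4C(T+1))$, the $\kappa$-th powers of the lengths of these intervals have a finite sum over all $n$. So $\dim_H(\limsup S_n)\leq\kappa$. Now let $T\to\infty$ and $\sigma\to\theta\delta$.
\end{proof}

\begin{corollary}\label{cor:three}
Let $X=G/\G$. Under the $\theta$-drift hypothesis, parts (i), (iii) and (iv) of Theorem~\ref{thm:A} hold on $V$, with the bound $1-\theta$ in (i).
\end{corollary}

\begin{proof}
An orbit which diverges on average has $\esc(s)=1$. This gives (i).

Each set $\{\esc\geq1/j\}$ has dimension less than $1$, so $\esc(s)=0$ for almost every $s$. Fix such an $s$.
For each $\e>0$, some compact set has mass at least $1-\e$ for all the measures in (iii) with $\tau$ large, and hence for all their limits. This gives (iii).

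Orbits of $g_t$ move with speed at most some constant $v$. Suppose that $d(g_\tau x_s,x_s)\geq\e\tau$ for arbitrarily large $\tau$, where $0<\e\leq v$.
For these $\tau$ we have $d(g_tx_s,x_s)\geq\e\tau/2$ whenever $(1-\frac{\e}{2v})\tau\leq t\leq\tau$. Then $\esc(s)\geq\frac\e{2v}>0$, a contradiction. This gives (iv).
\end{proof}

\section{Bounded Orbits and Schmidt Games}\label{sec:game}

\begin{theorem}\label{thm:game}
Under the $\theta$-drift hypothesis, the set of $s\in V$ with $(g_tx_s)$ bounded is $a$-winning for all $a\geq\theta^{-1}\log(3C+1)$.
\end{theorem}

\begin{proof}
Given $b$, take $h$ corresponding to $T=a+b$. Write $|B_n|=e^{-t_n}$, so that $t_{n+1}=t_n+T$. Alice plays arbitrarily while $t_n<0$.

Once $t_n\geq0$, she applies (D3) with $I=B_n$, $t=t_n$ and $r=\theta T$. It says that
\begin{equation}\label{eq:monotone}
h(s,t_{n+1})\leq h(s,t_n)
\end{equation}
for all $s\in B_n$ outside $C$ intervals of length $e^{-\theta T}|B_n|\leq|B_n|/(3C+1)$.
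She cuts $B_n$ into $3C+1$ equal closed pieces. Each exceptional interval meets at most three of them, so some piece meets none. She chooses $A_n$ inside that piece, which is possible since $e^{-a}\leq1/(3C+1)$.

The outcome $s$ of the game satisfies~\eqref{eq:monotone} for all large $n$. By (D1), the points $g_{t_n}x_s$ stay in a compact set. The times $t_n$ have bounded gaps, so the orbit is bounded.
\end{proof}

In each of our theorems, $B\setminus Z$ is a countable union of compact intervals.
By Corollary~\ref{cor:three} and Theorem~\ref{thm:game}, it remains to verify the drift hypothesis on every compact interval $V\subseteq B\setminus Z$, with $C$ independent of $x_0$.
We need $\theta=1/2$ for Theorems~\ref{thm:A} and~\ref{thm:C}, and $\theta=1-1/(2p)$ for Theorem~\ref{thm:B}.

\section{The Drift Hypothesis in Products of Rank One Groups}\label{sec:rank1}

Throughout this section, $G=G_1\times\cdots\times G_k$ is a product of connected simple Lie groups of real rank one with trivial center, $g_t$ is as in Theorem~\ref{thm:A}, and $\vp:V\to\mf g$ is $g_t$-admissible with $\alpha=1$.

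Write $g_t^{(i)}=\exp(tH_i)$. Choose a Cartan involution of $G_i$ which sends $H_i$ to $-H_i$, and let $K_i$ be its group of fixed points.
The group $G_i$ acts by isometries on the right of the symmetric space $Y_i=K_i\backslash G_i$. We scale the metric $d_i$ of $Y_i$ so that the geodesic $t\mapsto K_ig_t^{(i)}$ has unit speed.
Put $K=\prod K_i$ and $Y=\prod Y_i$.
Let $\mf n_i$ be the sum of the eigenspaces of $\ad H_i$ in the Lie algebra of $G_i$ with positive eigenvalue. Define weights
\[
\lambda_i=\operatorname{tr}(\ad H_i|_{\mf n_i}),\qquad c_i=\frac{\lambda_i}{\lambda_1+\cdots+\lambda_k}.
\]
For Theorem~\ref{thm:A} it matters only that the $c_i$ are positive and sum to $1$.

\subsection{Geodesics Which Gain Height}

A \textbf{horofunction} on $Y_i$ is a function of the form
\[
\beta(y)=\mathrm{const}+\lim_{\tau\to\infty}\big(\tau-d_i(y,\xi(\tau))\big),
\]
where $\xi$ is a unit speed geodesic ray. It is $1$-Lipschitz and increases along $\xi$.

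The curvature of $Y_i$ is bounded above by a negative constant. So there is $\Delta\geq0$ such that every $Y_i$ satisfies Gromov's four point condition~\cite[Chapter III.H.1]{BH99}:
\[
d_i(x,y)+d_i(z,w)\leq\max\{d_i(x,z)+d_i(y,w),\ d_i(y,z)+d_i(x,w)\}+\Delta.
\]
Taking $w=\xi(\tau)$ and letting $\tau\to\infty$, we get, for every horofunction $\beta$,
\begin{equation}\label{eq:four}
d_i(x,y)-\beta(z)\leq\max\{d_i(x,z)-\beta(y),\ d_i(y,z)-\beta(x)\}+\Delta.
\end{equation}

\begin{lemma}\label{lem:gain}
Let $\beta$ be a horofunction on $Y_i$ and let $0\leq r\leq T$. Let $\gamma,\gamma':[0,T]\to Y_i$ be unit speed geodesics with $d_i(\gamma(0),\gamma'(0))\leq D$.
If $\beta(\gamma(T))-\beta(\gamma(0))\geq2r-T$, and the same holds for $\gamma'$, then $d_i(\gamma(r),\gamma'(r))\leq D+2\Delta$.
\end{lemma}

\begin{proof}
Normalize $\beta(\gamma(0))=0$. Applying~\eqref{eq:four} to $(x,y,z)=(\gamma(0),\gamma(T),\gamma(r))$ gives
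\[
T-\beta(\gamma(r))\leq\max\{r-(2r-T),\ T-r\}+\Delta,
\]
that is, $\beta(\gamma(r))\geq r-\Delta$. In the same way, $\beta(\gamma'(r))\geq\beta(\gamma'(0))+r-\Delta\geq r-D-\Delta$.
Applying~\eqref{eq:four} to $(x,y,z)=(\gamma(r),\gamma'(r),\gamma(0))$ now gives
\[
d_i(\gamma(r),\gamma'(r))\leq\max\{r-\beta(\gamma'(r)),\ r+D-\beta(\gamma(r))\}+\Delta\leq D+2\Delta.\qedhere
\]
\end{proof}

\subsection{The Geodesics Issuing from the Curve}

Write $x_0=q\G$ with $q\in G$, and put $\gamma_s(t)=Kg_tu(\vp(s))q\in Y$. Each component $\gamma_s^i$ is a unit speed geodesic in $Y_i$.

\begin{lemma}\label{lem:curve}
There are constants $D$ and $D'$, independent of $q$, such that for all $i$, all $s,s'\in V$ and all $t\geq0$:
\begin{enumerate}[(a)]
\item if $|s-s'|\leq e^{-t}$, then $d_i(\gamma^i_s(t),\gamma^i_{s'}(t))\leq D$;
\item if $d_i(\gamma^i_s(t),\gamma^i_{s'}(t))\leq D+2\Delta$, then $\norm{\vp_i(s)-\vp_i(s')}\leq D'e^{-t}$.
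\end{enumerate}
\end{lemma}

\begin{proof}
In rank one, $\mf n_i$ is nilpotent of step at most two. By the Campbell--Hausdorff formula, the distance in question equals $d_i(K_i,K_i\exp N)$, where
\[
N=e^t\big(\vp_i(s)-\vp_i(s')\big)-\tfrac12e^{2t}[\vp_i(s),\vp_i(s')].
\]
Since $[\vp_i,\dot\vp_i]\equiv0$,
\[
[\vp_i(s),\vp_i(s')]=\int_{s'}^s[\dot\vp_i(\sigma),\vp_i(s')-\vp_i(\sigma)]\,d\sigma=O(|s-s'|^2).
\]
So $N$ is bounded when $|s-s'|\leq e^{-t}$, which proves (a).
Conversely, $\exp:\mf n_i\to G_i$ is proper and $K_i$ is compact, so a bound on the distance gives a bound on $N$. The two terms of $N$ lie in different eigenspaces of $\ad H_i$, so the first term is bounded. This proves (b).
\end{proof}

\subsection{Reduction Theory}

We equip $\bigwedge\mf g$ with the $K$-invariant Euclidean norm given by the Killing form and the Cartan involution.
For a parabolic subgroup $P$, let $\ell_P\subset\bigwedge\mf g$ be the top exterior power of the Lie algebra of its unipotent radical.
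The following is the classical decomposition of $G/\G$ into a compact part and disjoint cusps.

\begin{theorem}[Garland--Raghunathan, Borel, Margulis]\label{thm:cusps}
Let $\G$ be an irreducible non-uniform lattice in $G$. There is a $\G$-invariant set $\Omega\subset\bigwedge\mf g$, each element of which spans $\ell_P$ for some minimal parabolic subgroup $P$ of $G$, with the following properties.
\begin{enumerate}[(a)]
\item For each $g\in G$, at most one $\omega\in\Omega$, up to sign, satisfies $\norm{g\omega}<1$.
\item For each $\e>0$, the set $\{g\G:\norm{g\omega}\geq\e\text{ for all }\omega\in\Omega\}$ is compact.
\end{enumerate}
\end{theorem}

For $k=1$, see~\cite[Theorem 0.6]{GR70}. For $k\geq2$, see~\cite{Bor69,Pra73}; we recall how this form of the statement arises.
By Margulis' arithmeticity theorem, $\G$ comes by restriction of scalars from an absolutely simple isotropic group over a number field~\cite[Chapter 5]{Mor15}.
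That group has rank one at every infinite place. So the $\Q$-rank of $G$ is one, and proper $\Q$-parabolic subgroups are minimal over $\R$.
Fix a $\G$-invariant lattice in $\mf g_\Q$ on which the Killing form is integral. Let $\Omega$ consist of the primitive integral vectors of the lines $\ell_P$, for $P$ a proper $\Q$-parabolic subgroup.
Two distinct such subgroups are opposite, so the Killing form pairs their vectors $\omega,\omega'$ to a non-zero integer. Hence $\norm{g\omega}\norm{g\omega'}\geq1$, which is (a).
Part (b) is the covering of $G/\G$ by finitely many Siegel sets~\cite[15.5 and 15.6]{Bor69}.

We now express this in terms of horofunctions. Every minimal parabolic subgroup is $K$-conjugate to the normalizer of $\bigoplus\mf n_i$.
So each $\omega\in\Omega$ is a product $\omega_1\wedge\cdots\wedge\omega_k$, where $\omega_i$ spans the top exterior power of $\Ad(k_i)\mf n_i$ for some $k_i\in K_i$.
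For $g=(g_i)\in G$, use the Iwasawa decomposition to write $g_ik_i\in K_i\exp(\tau_iH_i)\exp(\mf n_i)$. Then $\norm{g_i\omega_i}=e^{\lambda_i\tau_i}\norm{\omega_i}$, and $K_ig_i\mapsto-\tau_i$ is a horofunction of the ray $\tau\mapsto K_i\exp(-\tau H_i)k_i^{-1}$.
Therefore the function $\beta(Kg)=-(\sum\lambda_i)^{-1}\log\norm{g\omega}$ on $Y$ has the form
\begin{equation}\label{eq:convex}
\beta(y)=\sum_{i=1}^kc_i\,\beta_i(y_i),\qquad\beta_i\text{ a horofunction on }Y_i.
\end{equation}
Let $\mathcal F$ be the set of these functions. By (a), at most one member of $\mathcal F$ is positive at any point of $Y$.

\subsection{The Main Estimate}

Call the index $i$ \textbf{moving} if $\dot\vp_i$ has no zero on $V$.

\begin{proposition}\label{prop:rank1}
Let $\G$ be irreducible and non-uniform. Suppose that $\sum_{i\text{ moving}}c_i\geq p>1/2$.
Then $x_s=u(\vp(s))x_0$ satisfies the $\theta$-drift hypothesis with $\theta=1-1/(2p)$ and with $C$ independent of $x_0$.
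\end{proposition}

\begin{proof}
Given $T$, define
\[
h(s,t)=\frac1{2p}\max_{\beta\in\mathcal F}\big(\beta(\gamma_s(t))-T-D\big)^+.
\]
Property (D1) follows from Theorem~\ref{thm:cusps}(b). Property (D2) holds because each $\beta_i$ is $1$-Lipschitz, $\sum c_i=1$, and $1/(2p)=1-\theta$.

For (D3), fix $t$, $r$, $I$ and a point $s_0\in I$. Let $E$ be the set of $s\in I$ for which~\eqref{eq:drift} fails.
If $s\in E$, then $h(s,t+T)>0$, so some $\beta\in\mathcal F$ exceeds $T+D$ at $\gamma_s(t+T)$.
By Lemma~\ref{lem:curve}(a), this $\beta$ is positive at $\gamma_{s_0}(t)$. Hence \emph{$\beta$ is the same for all $s\in E$}.
The failure of~\eqref{eq:drift} also gives
\[
\beta(\gamma_s(t+T))-\beta(\gamma_s(t))\geq2p\big(h(s,t+T)-h(s,t)\big)>2p(r-\theta T)=T-2p(T-r).
\]
Each $\beta_i$ in~\eqref{eq:convex} gains at most $T$ along this segment. If every moving $\beta_i$ gained at most $T-2(T-r)$, then $\beta$ would gain at most $T-2p(T-r)$.
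So $E$ is contained in the union, over moving $i$, of the sets
\[
E_i=\big\{s\in I:\beta_i(\gamma^i_s(t+T))-\beta_i(\gamma^i_s(t))\geq2r-T\big\}.
\]

Let $s,s'\in E_i$. By Lemmas~\ref{lem:curve}(a) and~\ref{lem:gain}, the points $\gamma^i_s(t+r)$ and $\gamma^i_{s'}(t+r)$ are within $D+2\Delta$ of each other. By Lemma~\ref{lem:curve}(b),
\[
\norm{\vp_i(s)-\vp_i(s')}\leq D'e^{-t-r}.
\]
Since $\dot\vp_i$ is continuous and has no zero, $V$ is a finite union of intervals on which $\vp_i$ is bi-Lipschitz.
Hence $E_i$ is covered by a number of intervals of length $e^{-t-r}$ which is bounded in terms of $\vp$ and $D'$ alone.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}

Fix a compact interval $V\subseteq B\setminus Z$. The orbits in question lie in one connected component of $G/\G$, so we may assume that $G$ is connected.
By Remark~\ref{rem:stable}, we may divide $G$ by its center and pass to a subgroup of finite index in $\G$.
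We may thus assume that $\G$ is a product of irreducible lattices in subproducts of $G$~\cite[Theorem 5.22]{Rag72}.
By Remark~\ref{rem:stable} again, it suffices to treat one irreducible non-uniform factor.

In Theorem~\ref{thm:A} every index is moving, and Proposition~\ref{prop:rank1} applies with $p=1$ and $\theta=1/2$.
In Theorem~\ref{thm:B} the moving indices are the non-constant coordinates, and $\lambda_i=\dim_\R\mf n_i$ is $1$ for a real factor and $2$ for a complex one. So the proposition applies with the given $p$.
Corollary~\ref{cor:three} and Theorem~\ref{thm:game} complete both proofs. \qed

\section{The Drift Hypothesis for SL(2,R) Actions}\label{sec:sl2}

In this section the cusps overlap, and we choose a height for which only boundedly many of them matter at a time.
This height is a logarithmic form of the function of Benoist and Quint~\cite{BQ12}, which is also used in~\cite{Kha20}. The exponents $i(d-i)$ and the idea of Lemma~\ref{lem:unique} are theirs.
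Their representation theoretic inequality is replaced by Lemma~\ref{lem:submod}, which transfers submodularity from points to suprema as in the theory of quantitative non-divergence; compare~\cite{dS23}.

Let $a_t=\mathrm{diag}(e^{t/2},e^{-t/2})$ and $u_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$.
Fix a representation of $\SL(2,\R)$ on $\R^d$ with $d\geq2$, and a unimodular lattice $\Lambda\subset\R^d$.

\subsection{Binary Forms}

Decompose each $\bigwedge^i\R^d$ into irreducible representations, and identify each of them with some $\mathrm{Sym}^n\R^2$.
A vector $w\in\bigwedge^i\R^d$ then has components $w_\nu$ of degrees $n_\nu$, where $\sum_\nu n_\nu\leq\binom di$.
A non-zero component of degree $n\geq1$ is a product $v_1\cdots v_n$ of linear factors $v_j\in\C^2$, and $\SL(2,\R)$ acts on it factor by factor. Put
\[
|w_\nu|=\prod_j\norm{v_j},\qquad\text{where }\norm{(x,y)}=\max(|x|,|y|).
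\]
This is a Mahler measure. It does not depend on the factorization, and by compactness and homogeneity it is comparable to the Euclidean norm.
We put $|0|=0$, and in degree zero we use the absolute value. For $R\geq0$, define
\[
|w|_R=\max_\nu e^{n_\nu R/2}|w_\nu|.
\]

For a primitive subgroup $W$ of a unimodular lattice, let $w_W$ be the wedge product of a basis of $W$.
For the zero subgroup and for the whole lattice, $|w_W|_R=1$.
Let $W\vee W'$ be the smallest primitive subgroup containing $W$ and $W'$.

\begin{lemma}\label{lem:submod}
There is $A\geq1$, depending only on the representation, such that for all $R\geq0$ and all primitive subgroups $W,W'$ of any unimodular lattice,
\[
|w_{W\cap W'}|_R\;|w_{W\vee W'}|_R\leq A^2\,|w_W|_R\;|w_{W'}|_R.
\]
\end{lemma}

\begin{proof}
For $v=(x,y)\in\C^2$ we have
\begin{equation}\label{eq:linear}
\norm{a_Ru_sv}=\max\big(e^{R/2}|x+sy|,\ e^{-R/2}|y|\big).
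\end{equation}
For $s\in[0,1]$ this is at most $2e^{R/2}\norm v$. So the Euclidean norm satisfies $\norm{a_Ru_sw}\ll|w|_R$ for every $w$.

Let $c=2^{-d-3}$. If $y=0$, or if $s\in[0,1]$ is at distance at least $c$ from the root $-x/y$, then $|x+sy|\geq c|y|$ and $|x|\leq|x+sy|+|y|$. In that case~\eqref{eq:linear} is at least $\frac c2e^{R/2}\norm v$.
The components of $w_{W\cap W'}$ and $w_{W\vee W'}$ have at most $2^{d+1}$ linear factors in all, so some $s\in[0,1]$ is at distance at least $c$ from all their roots.
For this $s$, both vectors satisfy $\norm{a_Ru_sw}\gg|w|_R$.

It remains to apply the classical inequality $\norm{w_{W\cap W'}}\norm{w_{W\vee W'}}\leq\norm{w_W}\norm{w_{W'}}$ for Euclidean covolumes~\cite[Lemma 5.6]{EMM98} to the images of $W$ and $W'$ under $a_Ru_s$.
\end{proof}

\subsection{Depth}

From now on $W$ ranges over the primitive subgroups of $\Lambda$ of rank $0<i<d$.
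Fix $T>0$. Choose $0<\e<1$ so small that $|w_W|_0>\e$ for all $W$, and
\begin{equation}\label{eq:eps}
A\,\e\,e^{2^d(T+3)}<1.
\end{equation}
The \textbf{depth} $\dep(w)$ of $w\in\bigwedge^i\R^d$ is the supremum of those $R\geq0$ with $|w|_R\leq\e^{i(d-i)}$, and is $0$ if there are none.
If a component of degree zero has absolute value greater than $\e^{i(d-i)}$, the depth is $0$. Otherwise,
\begin{equation}\label{eq:depth}
\dep(w)=\min_{\nu:\,n_\nu>0}\Big(\frac2{n_\nu}\log\frac{\e^{i(d-i)}}{|w_\nu|}\Big)^+.
\end{equation}
Components of degree zero are fixed by $\SL(2,\R)$. Hence $a_t$ changes depths by at most $|t|$, and $u_s$ changes them by at most $2\log(1+|s|)$. Put
\[
F_W(s,t)=\dep(a_tu_sw_W),\qquad F(s,t)=\max_WF_W(s,t).
\]
These numbers are finite because $F_W(0,0)=0$. The maximum is attained because, by discreteness, only finitely many $F_W(s,t)$ are positive.
Since $a_tu_s=u_{e^t(s-s_0)}a_tu_{s_0}$, we have
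\begin{equation}\label{eq:lip}
|F_W(s,t+T)-F_W(s,t)|\leq T,\qquad|F_W(s,t)-F_W(s_0,t)|\leq2\quad\text{if }|s-s_0|\leq e^{-t}.
\end{equation}
The same bounds hold for $F$.

\begin{lemma}\label{lem:unique}
Fix $(s,t)$ and let $R=(F(s,t)-2T-4)^+$. In each rank, at most one $W$ satisfies $F_W(s,t)>R$.
\end{lemma}

\begin{proof}
Suppose that $W\neq W'$ are two such subgroups of rank $i$. Then $W\cap W'$ and $W\vee W'$ have ranks $i-j$ and $i+j$ for some $j\geq1$.
The function $\psi(m)=m(d-m)$ satisfies $2\psi(i)=\psi(i-j)+\psi(i+j)+2j^2$.
By Lemma~\ref{lem:submod} for the lattice $a_tu_s\Lambda$, one of these two subgroups, say $U$ of rank $m$, satisfies $|a_tu_sw_U|_R\leq A\e^{\psi(m)+1}$.
All degrees are at most $2^d$, so~\eqref{eq:eps} gives
\[
|a_tu_sw_U|_{R+2T+5}<\e^{\psi(m)}.
\]
This is impossible if $m=0$ or $m=d$, since both sides then equal $1$. Otherwise it gives $F_U(s,t)\geq R+2T+5>F(s,t)$, which is also impossible.
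\end{proof}

\subsection{The Main Estimate}

\begin{proposition}\label{prop:sl2}
For the flow $a_t$ on the space of unimodular lattices, the family $(u_s\Lambda)_{s\in V}$ satisfies the $\frac12$-drift hypothesis with $C=2^{d+1}$.
\end{proposition}

\begin{proof}
Put $h=\frac12(F-T-2)^+$. Property (D2) follows from~\eqref{eq:lip}.
If $h(s,t)\leq R$, then every primitive vector $v\in a_tu_s\Lambda$ has depth less than $R'=2R+T+3$. So $\e^{d-1}<|v|_{R'}\ll e^{dR'/2}\norm v$, and (D1) follows from Mahler's criterion.

For (D3), fix $t$, $r$, $I$ and $s_0\in I$, and suppose that~\eqref{eq:drift} fails at $s\in I$. Then
\[
F(s,t+T)>T+2\qquad\text{and}\qquad F(s,t+T)>F(s,t)+2r-T.
\]
Choose $W$ with $F_W(s,t+T)=F(s,t+T)$. By~\eqref{eq:lip},
\[
F_W(s_0,t)\geq F(s,t+T)-T-2>(F(s_0,t)-2T-4)^+.
\]
By Lemma~\ref{lem:unique}, $W$ belongs to a list which does not depend on $s$ and contains at most one subgroup of each rank.
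The components of the vectors $w_W$ on this list have at most $2^d$ linear factors in all.

Both $F_W(s,t)$ and $F_W(s,t+T)$ are positive, so both are given by~\eqref{eq:depth}. Let $\nu$ attain the minimum at $(s,t)$, and let $v_1,\dots,v_n$ be the linear factors of $(w_W)_\nu$. Then
\[
2r-T<F_W(s,t+T)-F_W(s,t)\leq\frac2n\sum_{j=1}^n\log\frac{\norm{a_tu_sv_j}}{\norm{a_{t+T}u_sv_j}}.
\]
So some factor $v_j=(x,y)$ satisfies $\norm{a_{t+T}u_sv_j}<e^{T/2-r}\norm{a_tu_sv_j}$. By~\eqref{eq:linear},
\[
|x+sy|<e^{-r}\max\big(|x+sy|,\ e^{-t}|y|\big).
\]
As $r\geq0$, this forces $y\neq0$ and $|s+x/y|<e^{-t-r}$. Thus $s$ lies within $e^{-t-r}$ of one of at most $2^d$ complex numbers which do not depend on $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

Embed $G$ in some $\SL(d,\R)$ over $\Q$. By Remark~\ref{rem:stable}, we may replace $\G$ by the commensurable lattice $G\cap\SL(d,\Z)$.
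The map $G/\G\to\SL(d,\R)/\SL(d,\Z)$ is then proper~\cite[Theorem 1.13]{Rag72}.
After rescaling time, Proposition~\ref{prop:sl2} and Remark~\ref{rem:stable} give the $\frac12$-drift hypothesis on every compact interval. Corollary~\ref{cor:three} and Theorem~\ref{thm:game} complete the proof. \qed

\section{Conclusions and Open Problems}

The bound $1/2$ in Theorem~\ref{thm:A} cannot be lowered. As observed in~\cite{Kha20}, it follows from~\cite{KP17} that it is attained when $G/\G$ has a non-compact factor $\SL(2,\R)/\G_1$.

Our argument needs the coordinates of $\vp$ to be expanded at a common rate.
If one moving coordinate were expanded more slowly, Lemma~\ref{lem:gain} would confine $s$ only to an interval which, for large $t$, is much longer than $I$.
For real quadratic fields, the winning property with unequal rates is proved in~\cite{EGL16}. The following question, raised in~\cite{Kha20}, is not settled here.

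\begin{question}
Which conclusions of Theorem~\ref{thm:A} remain true, and with which dimension bound, when the coordinates of $\vp$ are expanded at different rates?
\end{question}

\end{document}
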